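# Spontaneous CP violation in the NJL model at θ = π: exact phase boundary and a proof beyond mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** At θ = π the strong interaction can break CP spontaneously, an effect known as Dashen's phenomenon. For the two-flavor NJL model, numerical mean-field studies have shown that it is governed by the strength of the 't Hooft interaction. Here the mean-field CP-violating phase is obtained in closed form for arbitrary quark masses. Its boundary is a triangle inequality between the constituent masses of two massless models. We then include all fluctuations, using a four-dimensional lattice with overlap quarks. At every point inside the triangle region we prove CP-violating long-range order for all sufficiently large finite numbers of colors. The proof does not require a positive quark determinant.

## 1. Introduction

The term $\frac{\theta g^2}{32\pi^2}F\tilde F$ in the QCD Lagrangian respects CP at θ = π, but the ground state need not. This spontaneous CP violation (SCPV) goes back to Dashen [1]. In chiral Lagrangians it occurs when the inverse quark masses obey inequalities of triangle type [2, 3].

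Boomsma and Boer [4] studied SCPV in the two-flavor Nambu–Jona-Lasinio (NJL) model by minimizing the mean-field potential numerically. They found that the instanton interaction must exceed a critical strength. They expected their results to survive beyond mean field, but left this open. Later work includes a Landau expansion for equal masses [5] and numerical studies of extended models [6]. Vieira and Ramos [7] give a closed mean-field condition for a one-flavor model, which corresponds to the isospin-symmetric sector of the two-flavor one.

We will first solve the mean-field problem for arbitrary quark masses, minimizing globally over all eight condensates (Theorem 1). This gives the phase boundary and the condensates, and it shows that the transition is continuous for baryon chemical potential $|\mu_B|\le 2.63\,T$. It also shows that heating can induce SCPV.

Our main result (Theorem 2) is that SCPV survives beyond mean field, at a large but finite number of colors. We know of no earlier proof of this. Chiral symmetry breaking has been proved for strongly coupled staggered fermions [8]. The closest work is that of Fabbri and Goller [9], who prove chiral long-range order in two-dimensional Gross–Neveu models with naive or staggered fermions. Like them, we apply the chessboard and Peierls method [10, 11] to the auxiliary field. Their argument needs a probability measure, which they obtain from a real determinant and an even number of flavors.

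No such measure is available here. We replace it by a lower bound on the partition function, obtained by using the chessboard estimate in reverse, and by an inclusion–exclusion form of the Peierls argument. Reflection positivity of overlap fermions is due to Kikukawa and Usui [12]. Reflection positive complex weights have been used before for infrared bounds, see for example Ref. [13].

## 2. The NJL model

We use the Lagrangian of Ref. [4], normalized as in Ref. [5]:

$$
\mathcal L=\bar\psi(i\gamma^\nu\partial_\nu+\gamma_0\mu-M_0)\psi+G_1\big[(\bar\psi\lambda_a\psi)^2+(\bar\psi\lambda_ai\gamma_5\psi)^2\big]+8G_2\big[e^{i\theta}\det(\bar\psi_R\psi_L)+\text{h.c.}\big].
$$

Here $\lambda_0=1$, the other $\lambda_a$ are the Pauli matrices, and $M_0=\mathrm{diag}(m_u,m_d)$ with $m_u,m_d>0$. We write $G_1=(1-c)G_0$ and $G_2=cG_0$ with $0<c<1/2$. Both flavors have chemical potential $\mu=\mu_B/2$, and θ = π throughout. The neutral CP-odd bilinears are $\eta=\bar\psi i\gamma_5\psi$ and $\pi^0=\bar\psi\lambda_3i\gamma_5\psi$.

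A Hubbard–Stratonovich transformation introduces the complex matrix $\Phi=M_0+(\alpha_a+i\beta_a)\lambda_a$. The quark mass term becomes $\hat\Phi=P_R\Phi+P_L\Phi^\dagger$, and CP acts as $\Phi\to\Phi^*$. The auxiliary fields have the potential

$$
\begin{aligned}
Q(\Phi)&=\frac{\alpha_0^2+\boldsymbol\beta^2}{4(G_1-G_2)}+\frac{\beta_0^2+\boldsymbol\alpha^2}{4(G_1+G_2)}\\
&=A\,\mathrm{tr}\,\Phi^\dagger\Phi+2B\,\mathrm{Re}\,(\det\Phi-\ell_d\Phi_{uu}-\ell_u\Phi_{dd})+\text{const},
\end{aligned}\tag{1}
$$

where

$$
A=\frac{G_1}{8(G_1^2-G_2^2)},\quad B=\frac{G_2}{8(G_1^2-G_2^2)},\quad \ell_u=m_u+\frac{G_1}{G_2}m_d,\quad \ell_d=m_d+\frac{G_1}{G_2}m_u .
$$

The mean-field potential is

$$
V(\Phi)=Q(\Phi)+\mathrm{tr}\,f(\Phi^\dagger\Phi).\tag{2}
$$

With a three-dimensional cut-off Λ and $E=\sqrt{\mathbf p^2+s}$,

$$
f(s)=-2N_c\int^\Lambda\!\frac{d^3p}{(2\pi)^3}\Big[E+T\sum_\pm\ln\big(1+e^{-(E\pm\mu)/T}\big)\Big].\tag{3}
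$$

To go beyond mean field we define the functional integral on a lattice, at μ = 0. Let $\Omega=\mathbb Z_{L_0}\times\mathbb Z_L^3$, with $L_0\le L$ both multiples of 4 and with quarks antiperiodic in all directions. The limit $L\to\infty$ is taken either at fixed $L_0=1/T$, or with $L_0=L$ for $T=0$.

We use the overlap operator with Lüscher's chirally invariant Yukawa coupling [14]:

$$
D=1+\frac{i\gamma_\nu\sin p_\nu+b}{\omega},\qquad b=\sum_\nu(1-\cos p_\nu)-1,\qquad \omega=\Big(b^2+\sum_\nu\sin^2p_\nu\Big)^{1/2}.
$$

The field that enters the interaction then has the propagator and kinetic operator

$$
S=D^{-1}-\tfrac12=\frac{-i\gamma_\nu\sin p_\nu}{2(\omega+b)},\qquad K=S^{-1}=i\gamma_\nu k_\nu,\qquad k_\nu=\frac{2\sin p_\nu}{\omega-b}.\tag{4}
$$

The propagator anticommutes with $\gamma_5$ and is singular only at $p=0$, so there are no doublers.

We take $N$ colors and couplings $G_i/N$, and put $\eta_x=\bar\psi_xi\gamma_5\psi_x/N$. Integrating out the quarks gives, without approximation,

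$$
\langle F\rangle=\frac1Z\int\prod_xd^8\Phi_x\;w\,F,\qquad w=\det(1+\hat\Phi S)^N\prod_xe^{-NQ(\Phi_x)}.\tag{5}
$$

Here $\gamma_5$-hermiticity only yields $w(\Phi)^*=w(\Phi^\dagger)$, so $w$ has to be treated as complex. Parity is exact, so $\langle\eta_x\rangle=0$ in finite volume. SCPV appears as long-range order in $\langle\eta_x\eta_y\rangle$.

For constant fields $w=e^{-N|\Omega|V_L}$, where $V_L$ is given by (2) with

$$
f_L(s)=-\frac2{|\Omega|}\sum_p\ln(1+s/k^2).\tag{6}
$$

Since $1/k^2\le C/p^2$, these Riemann sums obey $0\ge f_L(s)\ge-C-2\ln(1+s)$ and converge as $L\to\infty$. The limit $f$ is $C^1$ on $[0,\infty)$, and $f''$ has a positive lower bound on each interval $(0,s_0]$. In the lattice model, $V$ denotes (2) with this $f$.

## 3. Results

### Quark-mass dependence

For the flavors $j=u,d$ define

$$
g_u=G_1+G_2\frac{m_u}{m_d},\qquad g_d=G_1+G_2\frac{m_d}{m_u},\qquad U_j(s)=\frac{s}{8g_j}+f(s).
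$$

The function $U_j$ is the potential per flavor of the *massless* model with coupling $g_j$. We denote its minimum on $s\ge0$ by $M_j^2$, so that $M_j=M(g_j)$ is a chiral-limit constituent mass.

The definitions give $A-B\ell_d/\ell_u=1/(8g_u)$ and $A-B\ell_u/\ell_d=1/(8g_d)$. For $\Phi=\mathrm{diag}(z_u,z_d)$ we can therefore complete the square:

$$
V=U_u(|z_u|^2)+U_d(|z_d|^2)+B\ell_u\ell_d\,|\zeta|^2+\text{const},\qquad \zeta=\frac{z_u}{\ell_u}+\frac{z_d^*}{\ell_d}-1.\tag{7}
$$

Put $t_j=M_j/\ell_j$. The equation $\zeta=0$ has non-real solutions with $|z_j|=M_j$ precisely when

$$
\boxed{\;|t_u-t_d|<1<t_u+t_d\;}\tag{8}
$$

There are then two solutions $\Phi_\pm$, given by

$$
\frac{z_u}{\ell_u}=\frac{1+t_u^2-t_d^2}{2}\pm ih,\qquad \frac{z_d}{\ell_d}=\frac{1+t_d^2-t_u^2}{2}\pm ih.\tag{9}
$$

Here $h=\frac12\sqrt{[(t_u+t_d)^2-1][1-(t_u-t_d)^2]}$ is the height of the triangle with sides $t_u$, $t_d$ and base 1. From $\beta_0=-2G_0\langle\eta\rangle$ and $\beta_3=-2(G_1-G_2)\langle\pi^0\rangle$ we obtain

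$$
\langle\eta\rangle=\mp\eta_*,\qquad \eta_*=\frac{(m_u+m_d)h}{4G_2},\qquad \langle\pi^0\rangle=\frac{m_d-m_u}{m_d+m_u}\langle\eta\rangle.\tag{10}
$$

**Theorem 1.** *Every minimum of $V$ is diagonal, after an isospin rotation if $m_u=m_d$.*

*(a) For any $T$ and μ, if (8) holds then $\Phi_\pm$ are global minima of $V$. Conversely, every non-real diagonal minimum satisfies (8) and (9), with each $M_j^2$ a local minimum of $U_j$.*

*(b) Suppose that $\cosh(\mu/T)\le2$, or that $T=\mu=0$, or that $f$ is the lattice function. Then the ground state violates CP if and only if (8) holds. In that case $\Phi_\pm$ are the only global minima. The condensates (10) vanish continuously at the phase boundary.*

*Proof.* Let $J=\mathrm{diag}(\ell_d,\ell_u)$. Left and right SU(2) rotations of Φ change only the term $-2B\,\mathrm{Re\,tr}\,J\Phi$ of $V$. Stationarity under them requires $\Phi J-J\Phi^\dagger$ and $J\Phi-\Phi^\dagger J$ to be multiples of the identity. Hence

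$$
\ell_u\Phi_{ud}=\ell_d\Phi_{du}^*,\qquad \ell_d\Phi_{ud}=\ell_u\Phi_{du}^*.
$$

If $m_u\ne m_d$, then $\ell_u\neq\ell_d$ and Φ is diagonal. If $m_u=m_d$, then $\Phi-i\beta_0$ is Hermitian and an isospin rotation diagonalizes it.

(a) The matrices $\Phi_\pm$ minimize all three terms of (7) at once. For the converse, the stationarity conditions of (7) are

$$
U_u'z_u=-B\ell_d\zeta,\qquad U_d'z_d^*=-B\ell_u\zeta .
$$

If $\zeta\ne0$, then $z_u$ and $z_d^*$ are real multiples of ζ. So is $1=z_u/\ell_u+z_d^*/\ell_d-\zeta$, and therefore ζ, $z_u$ and $z_d$ are all real. A non-real minimum thus has $\zeta=0$ and describes a nondegenerate triangle. All nearby values of $|z_u|$ and $|z_d|$ are then also compatible with $\zeta=0$, so each $|z_j|^2$ is a local minimum of $U_j$.

(b) It suffices to show that $f$ is strictly convex. Each $U_j$ then has a single local minimum, which depends continuously on the parameters, and $h$ vanishes at the boundary of (8).

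Convexity is clear on the lattice and at $T=\mu=0$. Otherwise put $x=E/T$ and $y=\cosh(\mu/T)$. Then

$$
f'(s)=-\frac{N_c}T\int^\Lambda\!\frac{d^3p}{(2\pi)^3}\frac1{\varphi(x)},\qquad\varphi(x)=\frac{x(\cosh x+y)}{\sinh x},
$$

and

$$
\varphi'\sinh^2x=\sinh x\cosh x-x+y(\sinh x-x\cosh x)=\sum_{n\ge1}\frac{4^n-2ny}{(2n+1)!}\,x^{2n+1}.
$$

This is positive for $y\le2$, so $f'$ is strictly increasing. ∎

Along a ray $m_d=rm_u$ the couplings $g_j$ are constant. In case (b) the CP-violating phase is therefore the interval

$$
m_-<m_u<m_+,\qquad m_\pm=G_2\left|\frac{M(g_d)}{g_d}\pm\frac{M(g_u)}{r\,g_u}\right|.\tag{11}
$$

These are the two transition lines in the mass plane found numerically in Ref. [4]. For the cut-off (3) at $T=\mu=0$, both tend to $4N_cG_2\Lambda^3/(3\pi^2)$ as $r\to\infty$. This explains why the asymptotes are proportional to $c$.

For equal masses, (8) reduces to

$$
c>c_{\rm crit}=\frac{m}{2M(G_0)},
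$$

the analogue of the condition in Ref. [7]. In particular, no $c<1/2$ gives SCPV once $m\ge M(G_0)$. The parameters of Ref. [4] are $m=6$ MeV, $\Lambda=590$ MeV and $G_0\Lambda^2=2.435$. With $x=M/\Lambda$, the vacuum gap equation

$$
\sqrt{1+x^2}-x^2\,\mathrm{arsinh}(1/x)=\frac{\pi^2}{2N_cG_0\Lambda^2}
$$

gives $x\approx0.657$ and $c_{\rm crit}\approx0.0077$. The value reported there is 0.008.

### Temperature and baryon chemical potential

By Theorem 1(b), the mean-field CP transition is continuous whenever $|\mu_B|\le2\ln(2+\sqrt3)\,T$. This holds for all masses, couplings and cut-offs. It extends the second-order behavior found in Ref. [5] for equal masses at $\mu_B=0$.

Heating does not always work against SCPV. Take μ = 0, $r>1$ and any $T>0$ with $M(G_0;T)>0$. Since $-f'$ decreases with both $T$ and $s$, we have $M(G_0;T)<M(G_0;0)$. By (11),

$$
m_\pm(T)/c\;\to\;(1\pm1/r)\,M(G_0;T)\qquad(c\to0).
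$$

For small $c$ the interval $m_-(T)<m_u<\min\{m_-(0),m_+(T)\}$ is therefore not empty. For these masses CP is conserved in the vacuum and broken at temperature $T$. Such behavior was raised as a possibility for QCD in Ref. [3].

### Beyond mean field

We now turn to the full theory (5). The quantities $t_j$ and $\eta_*$ are computed with the lattice $f$.

**Theorem 2.** *Fix $G_0$, $c$, $m_u$, $m_d$ and $T$. There are constants $N_0$ and $C$ such that the following holds for every $N\ge N_0$, all $L\ge L_1(N)$ and all sites $x\ne y$.*

*(a) If (8) holds, then $|\langle\eta_x\eta_y\rangle-\eta_*^2|\le CN^{-1/2}$.*

*(b) If $t_u+t_d<1$ or $|t_u-t_d|>1$, then $|\langle\eta_x\eta_y\rangle|\le C/N$.*

The bounds are uniform in the volume and in $|x-y|$. Part (a) thus gives long-range order at fixed finite $N$. For equal masses it applies whenever $M(G_0)>0$ and $c_{\rm crit}<c<1/2$.

The proof uses four lemmas. We shift $Q$ by a constant so that $\min V=0$, and let $d(\Phi)$ be the distance from Φ to the set of global minima. Positive constants $C$ and κ may change from line to line, but never depend on $N$ or $L$. The volume is always taken large after $N$ has been fixed.

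**Lemma 1.** *In both cases $V\ge\kappa d^2$. In case (b) the minimum is unique and real.*

*Proof.* Let $\Phi_*=\mathrm{diag}(z_u,z_d)$ be a global minimum. Put $\delta=\Phi-\Phi_*$, $X_*=\Phi_*^\dagger\Phi_*$ and $a_j=A+f'(|z_j|^2)$. For $X\ge0$, convexity gives

$$
\mathrm{tr}f(X)\ge\sum_jf(X_{jj})\ge\mathrm{tr}f(X_*)+\mathrm{tr}\,f'(X_*)(X-X_*).
$$

On a bounded set the same applies to $f(s)-2\lambda s^2$, for small $\lambda>0$. We average the bounds for $X=\Phi^\dagger\Phi$ and $X=\Phi\Phi^\dagger$ and add $Q$. The terms linear in δ cancel by stationarity. On the bounded set this leaves

$$
V\ge q(\delta)+\lambda\,\mathrm{tr}(\Phi^\dagger\Phi-X_*)^2,\tag{12}
$$

$$
q(\delta)=a_u|\delta_{uu}|^2+a_d|\delta_{dd}|^2+\tfrac12(a_u+a_d)\big(|\delta_{ud}|^2+|\delta_{du}|^2\big)+2B\,\mathrm{Re}\det\delta .
$$

Since $V$ grows quadratically at infinity, it suffices to show that the quadratic part of the right side of (12) is positive definite.

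In case (a), $a_u=B\ell_d/\ell_u$ and $a_d=B\ell_u/\ell_d$. Hence

$$
q\ge B\ell_u\ell_d\,|\delta_{uu}/\ell_u+\delta_{dd}^*/\ell_d|^2+B|\delta_{ud}-\delta_{du}^*|^2 .
$$

A null vector must annihilate both squares and obey $\Phi_*^\dagger\delta+\delta^\dagger\Phi_*=0$. The off-diagonal conditions give $(z_u^*+z_d)\delta_{ud}=0$. The diagonal ones give $\delta_{jj}=i\epsilon_jz_j$ with $\epsilon_j$ real and $\epsilon_uz_u/\ell_u=\epsilon_dz_d^*/\ell_d$. By (8), $z_u$ and $z_d^*$ are linearly independent over the reals, so δ = 0.

In case (b), $\Phi_*$ is real by Theorem 1. Stability under imaginary diagonal variations gives $a_j>0$ and $a_ua_d\ge B^2$. The stationarity conditions read

$$
a_uz_u+Bz_d=B\ell_d,\qquad Bz_u+a_dz_d=B\ell_u .
$$

If $a_ua_d=B^2$, they force $a_u=B\ell_d/\ell_u$, $a_d=B\ell_u/\ell_d$ and ζ = 0. Then $U_j'=0$, so $|z_j|=M_j$ and $|t_u-t_d|\le1\le t_u+t_d$, contrary to assumption. Thus $a_ua_d>B^2$ and $q$ is positive definite, which also gives uniqueness. ∎

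**Lemma 2** (cf. Ref. [12]). *Cut Ω into two halves by planes between sites, normal to any axis. As a function of the fields on one half and the reflected fields on the other, $w$ is a positive semidefinite Hermitian kernel.*

*Proof.* We give a proof because our boundary conditions differ from those of Ref. [12]. All directions are treated alike, so take the reflection $\vartheta x=(1-x_0,\mathbf x)$ and the half $1\le x_0\le L_0/2$.

Define the antilinear, order-reversing map Θ by $\Theta\psi_x=\bar\psi_{\vartheta x}\gamma_0$ and $\Theta\bar\psi_x=\gamma_0\psi_{\vartheta x}$. It preserves the free action. Because $\gamma_0\hat\Phi^\dagger\gamma_0=\hat\Phi$, it maps $\bar\psi_x\hat\Phi\psi_x$ to $\bar\psi_{\vartheta x}\hat\Phi\psi_{\vartheta x}$. The determinant factor in (5) is the free expectation $\langle e^{-\sum\bar\psi\hat\Phi\psi}\rangle_0$. We therefore need $\langle P\,\Theta P\rangle_0\ge0$ for Grassmann polynomials $P$ on one half.

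On Wick-ordered monomials this form is a determinant of two-point functions. For ψ these are the entries of $S(x-\vartheta y)\gamma_0$, and for $\bar\psi$ their complex conjugates. It suffices to show that this kernel is positive semidefinite, since the determinants are then Gram determinants.

Fix $\mathbf p$ and put

$$
u_i=\sin p_i,\qquad v=\sum_{i=1}^3(1-\cos p_i),\qquad \xi=\cos p_0,\qquad \xi_0=\sqrt{1+\mathbf u^2}.
$$

Then

$$
H(\xi)\equiv\omega+b=\sqrt{\xi_0^2+v^2-2v\xi}+v-\xi .
$$

The branch point lies at $(\xi_0^2+v^2)/2v\ge\xi_0$. We have $\mathrm{Im}\,H<0$ for $\mathrm{Im}\,\xi>0$, and $H\sim-\xi$ at infinity. Also $H>0$ for real $\xi<\xi_0$: either $b>0$, or else $\xi>0$ and $\omega^2-b^2=\xi_0^2-\xi^2>0$. The Nevanlinna representation gives

$$
\frac1H=\int\frac{d\nu(E)}{\cosh E-\cos p_0},
$$

with a positive measure ν supported on $\sinh E\ge|\mathbf u|$. Summing over the antiperiodic $p_0$, we find for $0<n<L_0$

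$$
S(n,\mathbf p)\gamma_0=\int d\nu\,\frac{e^{-En}(\sinh E-\Xi)+e^{-E(L_0-n)}(\sinh E+\Xi)}{2\sinh E\,(1+e^{-EL_0})},\qquad\Xi=i\gamma_iu_i\gamma_0 .
$$

The matrix Ξ is Hermitian with eigenvalues $\pm|\mathbf u|$, so $\sinh E\mp\Xi\ge0$. For $n=x_0+y_0-1$, both exponentials are positive kernels of rank one. ∎

We can now use the abstract chessboard estimate of Ref. [11], Sec. 4. Let $\mathcal F(a_1,\dots,a_{2n})$ be a cyclically invariant, complex-valued multilinear function on a real vector space with a linear involution $a\mapsto\bar a$. Suppose that $\mathcal F(a_1,\dots,a_n,\bar b_n,\dots,\bar b_1)$ is a positive semidefinite Hermitian kernel in the two $n$-tuples. Then

$$
|\mathcal F(a_1,\dots,a_{2n})|\le\prod_i\mathcal F(a_i,\bar a_i,\dots,a_i,\bar a_i)^{1/2n}.
$$

No positive measure is involved in this statement.

Tile Ω with $n$ blocks Δ, which are either single sites or aligned dominoes of two sites. Let $F_\Delta$ be a real function, or a point mass, in the fields of block Δ. Let $F_\Delta^\sharp$ be the product of its $n$ reflected copies. Applying the estimate in the four directions in turn gives

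$$
\Big|\int w\prod_\Delta F_\Delta\Big|\le\prod_\Delta\Big(\int w\,F_\Delta^\sharp\Big)^{1/n}.\tag{13}
$$

With a point mass on every site this becomes

$$
|w|\le\prod_xe^{-NV_L(\Phi_x)}.\tag{14}
$$

These bounds are useful only if the phase of $w$ does not make $Z$ too small. The next lemma excludes this.

**Lemma 3.** *For large $N$, $Z^{1/|\Omega|}\ge\kappa N^{-4}$.*

*Proof.* By Lemma 2, $Z\ge0$. In (13), put the function 1 at the origin and a point mass at a minimum $\Phi_*$ on every other site. This gives

$$
Z^{1/|\Omega|}\ge e^{-NV_L(\Phi_*)}\left|\int d^8\delta\;e^{-N[Q(\Phi_*+\delta)-Q(\Phi_*)]}\det(1+\hat\delta\,\mathcal G)^N\right|,
$$

where the $8\times8$ matrix $\mathcal G$ is the propagator $(K+\hat\Phi_*)^{-1}$ at coinciding points. Its part proportional to $\gamma_\nu$ is odd in $p$ and drops out. Hence $\mathcal G=P_R\,g+P_L\,g^\dagger$, where $g$ is diagonal and bounded uniformly in $L$:

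$$
g_{jj}=\frac1{|\Omega|}\sum_p\frac{z_j^*}{k^2+|z_j|^2}.
$$

In terms of $2\times2$ determinants,

$$
\det(1+\hat\delta\,\mathcal G)=\det(1+\delta g)^2\det(1+\delta^\dagger g^\dagger)^2=|\det(1+\delta g)|^4\ge0.
$$

The one-site integral thus has no sign problem, and we may restrict it to the ball $|\delta|\le N^{-1/2}$. There the logarithm of the integrand is a linear function of δ plus $O(1)$. Pairing δ with −δ removes the linear term, since $\cosh\ge1$. The ball has volume $\kappa N^{-4}$, and $NV_L(\Phi_*)\to0$ as $L\to\infty$. ∎

Define $\|F\|=(\int wF^\sharp/Z)^{1/n}$. Then $\|1\|=1$, and (13) reads $|\langle\prod F_\Delta\rangle|\le\prod\|F_\Delta\|$. By (14) and Lemma 3, the norms for a site and for a domino obey

$$
\|F\|\le I(F),\qquad\|F_1\otimes F_2\|\le I(F_1)I(F_2),\qquad I(F)=CN^4\int d^8\Phi\,e^{-NV_L}|F|.\tag{15}
$$

As $L\to\infty$, dominated convergence replaces $V_L$ by $V$. Lemma 1 then gives, for fixed $\rho>0$ and large $L$,

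$$
I(1)\le C,\qquad I(d)\le CN^{-1/2},\qquad I(\mathbb 1_{d>\rho})\le Ce^{-\kappa N}.\tag{16}
$$

In case (a) we must also control domain walls between $\Phi_+$ and $\Phi_-$. Let $\tau_x=\mathrm{sign}\,\beta_0(x)$, and call a link *broken* if τ differs at its ends.

**Lemma 4.** *Assume (8). Prescribe signs $\sigma_x$ on a set of sites $W$, so that at least $n$ links within $W$ are broken. Then, for large $N$,*

$$
\Big|\Big\langle\prod_{x\in W}\mathbb 1_{\tau_x=\sigma_x}\Big\rangle\Big|\le C^{|W|}e^{-\kappa Nn}.
$$

*Proof.* We first consider a domino in direction ν whose two fields lie within a small distance ρ of opposite minima. Its reflections produce configurations with $|\Phi_x-\Phi_{\varepsilon(x)}|\le\rho$, where ε repeats the pattern $+,-,-,+$ in $x_\nu$.

Put $\mathsf M=\mathrm{diag}(M_u,M_d)$ and $R=(k^2+\mathsf M^2)^{-1/2}$. Then

$$
\left|\frac{\det(K+\hat\Phi)}{\det(K+\hat\Phi_+)}\right|^2=\det(1+Y),\qquad Y=R\big(\hat\Phi^\dagger\hat\Phi-\mathsf M^2+\hat\Phi^\dagger K-K\hat\Phi\big)R .
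$$

Condition (8) implies $M_j>0$, so $R$ and $KR$ are bounded uniformly in $L$. Thus $Y$ is Hermitian with $-1\le Y\le C$. In operator norm it lies within $C\rho$ of its value at ρ = 0, which is

$$
Y_0=-i\,(\mathrm{Im}\,\Phi_+)\,\gamma_5\,R\,[\varepsilon,K]\,R .
$$

The Dirac trace gives $\mathrm{Tr}\,Y_0=0$. The function ε has two Fourier components, at momenta $\pm\frac\pi2\hat\nu$, each of modulus $1/\sqrt2$. With $k'=k(p\pm\frac\pi2\hat\nu)$ we get

$$
\mathrm{Tr}\,Y_0^2=2\sum_j(\ell_jh)^2\sum_{p,\pm}\frac{(k-k')^2}{(k^2+M_j^2)(k'^2+M_j^2)}\ge\kappa|\Omega| .
$$

For the inequality, keep the upper sign and $p_\nu\in[-3\pi/8,-\pi/8]$. This slab contains at least 1/16 of the momenta. On it the summand is continuous, and it is positive because $k_\nu<0<k'_\nu$.

For $-1\le y\le C$ one has $\ln(1+y)\le y-y^2/(2+2C)$. Hence $\ln\det(1+Y)\le(C\rho-\kappa)|\Omega|$. We fix ρ so small that this is negative and that $\tau=\pm1$ on the two balls. With Lemma 3, the norm of this domino is at most $CN^8e^{-\kappa N}$. Reducing κ absorbs the factor $N^8$.

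Now split each factor $\mathbb 1_{\tau_x=\sigma_x}$ into its parts with $d\le\rho$ and $d>\rho$. This gives $2^{|W|}$ terms. There are eight domino tilings, with four directions and two offsets. In one of them, at least $n/8$ broken links are dominoes.

In each term, such a domino is either of the type just treated or has a site with $d>\rho$. By (15) and (16), its norm is at most $Ce^{-\kappa N}$ in the second case as well. The other dominoes that meet $W$ have norm at most $C$, and the rest have norm 1. The chessboard estimate gives the claim. ∎

*Proof of Theorem 2.* Performing the Gaussian integrals over $\beta_0$ before the quark integrals shows that

$$
\langle\beta_0(x)\beta_0(y)\rangle=4G_0^2\langle\eta_x\eta_y\rangle\qquad(x\ne y).
$$

In case (b), $|\beta_0|\le Cd$. The left side is then at most $C\,I(d)^2\le C/N$ in modulus, as claimed.

In case (a), $\beta_0=2G_0\eta_*\tau+O(d)$. By (15) and (16),

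$$
|\langle\eta_x\eta_y\rangle-\eta_*^2\langle\tau_x\tau_y\rangle|\le CN^{-1/2}.
$$

It remains to show that $\langle\tau_x\tau_y\rangle$ is close to 1.

Call two links adjacent if they share a plaquette. A *contour* is a connected set of links that contains an even number of links of every plaquette. Each connected component of the set of broken links is a contour. Fix a path from $x$ to $y$, and call a contour *odd* if it contains an odd number of links of this path.

An odd contour Γ with $n$ links lies within distance $n$ of $x$ or of $y$, in the maximum norm. This is trivial if $n+1\ge L$. Otherwise Γ lies in a box with at most $n+1$ sites per side, which may wrap around the time direction only. The complement of the box is connected and contains loops around all four directions. Since Γ meets every plaquette evenly, the parity of its intersection with a path depends only on the end points and winding numbers of that path. If $x$ and $y$ were both outside the box, we could join them outside it with any winding numbers, and Γ would not be odd.

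Each link has 18 neighbors. The number of odd contours with $n$ links is therefore at most $8(2n+1)^4(18e)^n\le C^n$.

The usual union bound over contours is not valid for a complex weight, so we use an identity instead. Let $\chi_\Gamma$ be the indicator that Γ is a component of the set of broken links. Then

$$
\tau_x\tau_y=\prod_{\Gamma\ \rm odd}(1-2\chi_\Gamma)=1+\sum_{\mathcal C\ne\emptyset}(-2)^{|\mathcal C|}\prod_{\Gamma\in\mathcal C}\chi_\Gamma .
$$

Only families $\mathcal C$ of disjoint odd contours contribute. Let such a family have $n$ links in total. Its product of indicators depends only on τ at the corners of the plaquettes containing these links, which are at most $14n$ sites. The product is thus a sum of at most $2^{14n}$ indicators of sign patterns, each with at least $n$ broken links. By Lemma 4, its expectation is at most $(Ce^{-\kappa N})^n$ in modulus.

Summing over all families, we find for large $N$

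$$
\begin{aligned}
|\langle\tau_x\tau_y\rangle-1|&\le\prod_{\Gamma\ \rm odd}\big[1+2(Ce^{-\kappa N})^{|\Gamma|}\big]-1\\
&\le\exp\Big[2\sum_{n\ge1}(Ce^{-\kappa N})^n\Big]-1\le Ce^{-\kappa N}.
\end{aligned}
$$

This proves part (a). ∎

To summarize, at zero or moderate $\mu_B/T$ the mean-field CP-violating phase of the two-flavor NJL model is exactly the region (8). At $\mu_B=0$, every point of this region also has CP-violating long-range order in the full lattice theory, once the number of colors is large enough. In this sense the expectation of Ref. [4] is confirmed.

Theorem 2 holds at fixed lattice spacing. We have not estimated $N_0$, which depends on the parameters, so the case $N_c=3$ is not settled. Outside the closure of (8) we have bounded the long-range order by $C/N$, but have not shown that it vanishes at finite $N$. The extensions to nonzero isospin chemical potential and to three flavors are not treated here.
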